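\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rd}{\mathbb{R}^{d}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert #1\rVert_1}
\DeclareMathOperator{\prob}{\mathbf{Pr}}
\DeclareMathOperator{\EE}{\mathbb{E}}

\title{A Short Proof of Near-Neighbor Preserving\\ Dimension Reduction for Doubling Subsets of $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random projections can shrink a high-dimensional dataset while retaining what is needed to answer proximity queries. For the Manhattan metric, Emiris, Margonis and Psarros showed in 2019 that the target dimension can be bounded in terms of the doubling dimension of the data, independently of the number of points. Their embedding moves each point to an approximate net and then applies a Cauchy matrix. Its analysis uses Indyk's embedding theorem for points at moderate distance from the query, and a separate concentration argument for remote points. We give a short, self-contained proof of their theorem. Both arguments are replaced by one bound on a negative moment of a sum of absolute Cauchy variables, which follows from sorting the summands and applying Jensen's inequality. The proof also raises the probability of success from $\Omega(\eps)$ to $1/2$ and makes the target dimension explicit.
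\end{abstract}

\section{Introduction}

A near neighbor query asks for a data point that lies close to a given query point. In high dimension, it helps to first map the data and the query to a space with few coordinates. Such a map may distort most distances, provided that it keeps a near point near and all far points far. We study this task in $\ell_1^d$, with the search radius scaled to $1$.

\begin{definition}[Near-neighbor preservation]\label{def:nn}
Let $P\subset\ell_1^d$ and $\eps\in(0,1/2)$. A random pair of maps $h,f:\ell_1^d\to\ell_1^k$ \emph{preserves near neighbors} in $P$ with probability $\mathcal P$ if, for every $q\in\ell_1^d$ and $p^*\in P$ with $\norm{p^*-q}\le1$, the following hold together with probability at least $\mathcal P$:
\begin{align}
&\norm{h(p^*)-f(q)}\le 1+3\eps, \label{eq:near}\\
&\forall p\in P:\ \norm{p-q}>1+9\eps\implies\norm{h(p)-f(q)}>1+3\eps. \label{eq:far}
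\end{align}
\end{definition}

These are the guarantees in Theorems~10 and~13 of \cite{EMP19}. Throughout, $P$ has $n\ge2$ points and doubling constant $\lambda_P$ (see Section~\ref{Sprelim}). We write $\log$ for the binary logarithm and $\ln$ for the natural one.

\paragraph{Previous work.}
Preserving all pairwise distances in $\ell_1$ up to a constant factor can require $n^{\Omega(1)}$ dimensions, even when $\lambda_P$ is bounded \cite{LMN05}. Indyk \cite{I06} observed that proximity search needs less. A scaled Cauchy matrix is very unlikely to shrink a given vector, and has a fair chance of not stretching it. This yields a target dimension polylogarithmic in $n$. In $\ell_2$, Indyk and Naor \cite{IN07} preserved nearest neighbors with a target dimension governed by $\lambda_P$ instead of $n$.

Emiris, Margonis and Psarros obtained a counterpart in $\ell_1$. Their main theorem \cite[Theorem~10]{EMP19} gives, for any $c\ge1$, maps $h=f\circ g$ and $f$ that preserve near neighbors with probability $\Omega(\eps)$, where
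\begin{equation}\label{eq:oldk}
k=\big(\log\lambda_P\cdot\log(c/\eps)\big)^{\Theta(1/\eps)}/\zeta(\eps)
\end{equation}
and $\zeta(\eps)>0$ depends only on $\eps$. The dataset is embedded in time $\tilde O(dn^{1+1/\Omega(c)})$ and a query in time $O(dk)$. We know of no other proof of this result. Our numbering and comparisons refer to the 2019 paper; we have not consulted the journal version \cite{EMP23}.

Further tail bounds for sums of absolute Cauchy variables appear in \cite{WW19}. Cauchy projections have also been analyzed with the norm of the target space replaced by a non-linear estimator \cite{LHC07} or by another metric \cite{C19}.

\paragraph{Contribution.}
We reprove the main theorem of \cite{EMP19} from elementary facts. As in that paper, $f$ is a scaled Cauchy matrix and $g$ moves each data point by at most $\eps$. Below, $C$ is an absolute constant.

\begin{enumerate}
\item Theorem~\ref{theorem:main} achieves the running times above, with success probability $1/2$ and
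\[
k\le\big(C\eps^{-1}\log\lambda_P\cdot\log(c/\eps)\big)^{1+1/\eps}.
\]
This is \eqref{eq:oldk} with exponent $1+1/\eps$ and $\zeta(\eps)=(\eps/C)^{1+1/\eps}$.
\item Theorem~\ref{theorem:grid} recovers the oblivious variant \cite[Theorem~13]{EMP19}, in which $d$ takes the place of $c$, with a few more lines.
\end{enumerate}

\paragraph{Techniques.}
The proof in \cite{EMP19} splits the net at a radius $D_0$ around the query. Inside this radius it invokes Indyk's theorem. Outside, it estimates the moment-generating function of the square root of an absolute Cauchy variable, derives a Chernoff bound, transfers it to the $\ell_1$ norm by H\"older's inequality, and sums over annuli. Since $D_0$ depends on $k$, the dimension comes out of an implicit inequality.

We replace all of this, including Indyk's theorem, by the single estimate
\begin{equation}\label{eq:key}
\prob\big[\norm{f(x)}\le t\big]\le\left(\frac{(1+\eps)\,t}{\norm{x}}\right)^{m}
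\qquad\text{for all }x\ne0,\ t>0,
\end{equation}
valid once $k\ge(\ex^{12}m)^{1+1/\eps}$. The factor $1+\eps$ makes it effective just beyond the search radius, and the power $m$ beats the polynomial growth of a doubling set. One union bound therefore handles all distances.

To see where \eqref{eq:key} comes from, note that the $j$-th largest of $k$ absolute Cauchy variables has size about $k/j$, so their sum is about $k\ln k$, up to normalization. For the moment of order $-m$, the $j$-th largest behaves like $k/(j+m)$ instead. These sizes add up to about $k\ln(k/m)$, which is within a factor $1+\eps$ of $k\ln k$ when $k\approx m^{1+1/\eps}$. The step that adds them up is the classical reverse Minkowski inequality \cite{HLP52}, which we derive in one line. Studying heavy-tailed sums through order statistics is also classical (e.g.\ \cite{LWZ81}), and moment bounds were applied to other estimators for Cauchy projections in \cite{LHC07}.

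The net is built by greedy selection from hash tables, an idea of Eppstein, Har-Peled and Sidiropoulos \cite{EHS15} that is also used in \cite{EMP19}. We hash directly with randomly shifted grids, a standard family for $\ell_1$ \cite{AI08}, and use enough of them that no distant pair collides. This removes the discretization, the passage to the Hamming cube and the handling of false positives in \cite{EMP19}.

\paragraph{Organization.}
Section~\ref{Sprelim} recalls doubling sets and constructs the net. Section~\ref{Smoments} proves \eqref{eq:key}, and Section~\ref{Snets} deduces the main theorem. Section~\ref{Sgrids}, which the main theorem does not need, treats the oblivious variant.

\section{Preliminaries}\label{Sprelim}

We write $B_1(x,r)$ for the closed $\ell_1$-ball with center $x$ and radius $r$. As in \cite{EMP19}, algorithms work with real numbers and the floor function, and $k$ is chosen with knowledge of $\lambda_P$.

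\begin{definition}
The \emph{doubling constant} $\lambda_P$ is the least integer such that, for all $p\in P$ and $r>0$, some $\lambda_P$ balls of radius $r/2$ with centers in $P$ cover $P\cap B_1(p,r)$. The \emph{doubling dimension} of $P$ is $\Delta=\log\lambda_P$.
\end{definition}

Since $n\ge2$, we have $1\le\Delta\le\log n$. We use the definition only through the following standard fact.

\begin{lemma}\label{lemma:cover}
For $q\in\rd$ and $0<\rho\le R$, the set $P\cap B_1(q,R)$ is covered by at most $(8R/\rho)^\Delta$ balls of radius $\rho/2$.
\end{lemma}

\begin{proof}
The set lies within distance $2R$ of any one of its points. Halve this radius $\lceil\log(4R/\rho)\rceil$ times, multiplying the number of balls by at most $2^\Delta$ each time.
\end{proof}

A \emph{random grid} of side $w$ is the partition of $\rd$ into half-open cubes of side $w$, translated by a uniform vector in $[0,w)^d$. Two points $x,y$ share a cell with probability $\prod_i\max\{0,1-|x_i-y_i|/w\}$, so
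\begin{equation}\label{eq:grid}
1-\norm{x-y}/w\ \le\ \prob[x,y\text{ share a cell}]\ \le\ \ex^{-\norm{x-y}/w}.
\end{equation}

\begin{theorem}\label{theorem:net}
Let $c\ge1$ and $w>0$. In time $O(dn^{1+1/c}\log^3n)$ one can compute a set $\net\subseteq P$ and a map $g:P\to\net$ with the following properties, which hold with probability at least $1-4n^{-6}$: every $p\in P$ has $\norm{g(p)-p}\le w$, and distinct points of $\net$ are more than $w/(16c)$ apart.
\end{theorem}

\begin{proof}
Let $b=\lceil7\log n\rceil\le8\log n$ and $L=b\lceil n^{1/c}\rceil\le8n^2$. Build $L$ independent tables. Each table draws $b$ independent random grids of side $w$, and puts two points of $P$ in the same bucket when they share a cell in all $b$ grids. Sorting finds the buckets of one table in time $O(dbn\log n)$.

Now scan $P$. If some bucket of the current point $p$ carries a label $s$, set $g(p)=s$. Otherwise add $p$ to $\net$, set $g(p)=p$, and label all $L$ buckets of $p$ with $p$. The scan takes time $O(nL)$. Every $p$ shares a bucket with $g(p)$, and no two points of $\net$ share a bucket.

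By \eqref{eq:grid}, a pair at distance more than $w$ shares a bucket in some table with probability at most $L\ex^{-b}$. A pair at distance at most $w/(16c)$ shares a bucket in a given table with probability at least
\[
\big(1-1/(16c)\big)^b\ge4^{-b/(16c)}\ge n^{-1/c},
\]
where we used $1-x\ge4^{-x}$ on $[0,1/2]$. It is therefore separated in all tables with probability at most $(1-n^{-1/c})^L\le\ex^{-b}$. Since $\ex^{-b}\le n^{-10}$, the probability that either mishap occurs for some pair is at most $\binom n2L\ex^{-b}\le4n^{-6}$. If neither occurs, both properties hold.
\end{proof}

\section{A negative moment bound for Cauchy variables}\label{Smoments}

Let $X_1,\dots,X_k$ be independent standard Cauchy variables, with density $1/(\pi(1+x^2))$, and put
\[
S=\frac\pi2\sum_{j=1}^k|X_j|,\qquad T=k(\ln k+11).
\]
We can write $|X_j|=\cot(\pi U_j/2)$, where the $U_j$ are independent and uniform on $(0,1)$. The function $1/x-\cot x$ increases from $0$ to $2/\pi$ on $(0,\pi/2]$, because its derivative is $1/\sin^2x-1/x^2>0$. Hence
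\begin{equation}\label{eq:sandwich}
\sum_{j=1}^k\Big(\frac1{U_j}-1\Big)\ \le\ S\ \le\ \sum_{j=1}^k\frac1{U_j}.
\end{equation}
The left inequality gives our main estimate.

\begin{lemma}\label{lemma:moment}
For integers $m\ge1$ and $k>\ex m$,
\[
\EE\big[S^{-m}\big]\le\Big(k\ln\frac{k}{\ex m}\Big)^{-m}.
\]
\end{lemma}

\begin{proof}
Sort the $U_j$ as $U_{(1)}\le\dots\le U_{(k)}$. For $1\le j\le k-m$, set
\[
Y_j=\frac{U_{(j)}}{1-U_{(j)}},\qquad a_j=\frac{k}{j+m-1}-1>0,\qquad W=\sum_{j=1}^{k-m}a_j .
\]
The density of $U_{(j)}$ is proportional to $u^{j-1}(1-u)^{k-j}$, so the Beta integral gives
\[
\EE[Y_j^m]=\frac{(j+m-1)!\,(k-j-m)!}{(j-1)!\,(k-j)!}=\prod_{i=j}^{j+m-1}\frac{i}{k-i}\le a_j^{-m}.
\]
By \eqref{eq:sandwich} we have $S\ge\sum_{j=1}^{k-m}1/Y_j$. Since $x\mapsto x^{-m}$ is decreasing and convex,
\[
\Big(\frac SW\Big)^{-m}\le\Bigg(\sum_{j=1}^{k-m}\frac{a_j}{W}\cdot\frac1{a_jY_j}\Bigg)^{-m}\le\sum_{j=1}^{k-m}\frac{a_j}{W}\,(a_jY_j)^m .
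\]
The right side has expectation at most $1$, so $\EE[S^{-m}]\le W^{-m}$. Finally, $W=\sum_{i=m}^{k-1}(k/i-1)\ge k\ln(k/m)-k$.
\end{proof}

For the upper tail a constant probability suffices. We obtain it by truncation, as in \cite{I06}.

\begin{lemma}\label{lemma:upper}
$\prob[S>T]\le1/4$.
\end{lemma}

\begin{proof}
Let $V_j=1/U_j$ if $U_j\ge1/(8k)$, and $V_j=0$ otherwise. With probability at least $7/8$, all $U_j$ are at least $1/(8k)$, and then $S\le\sum_jV_j$ by \eqref{eq:sandwich}. We have $\EE[V_j]=\ln(8k)$ and $\EE[V_j^2]\le8k$. By Chebyshev's inequality, $\sum_jV_j$ exceeds $k\ln(8k)+8k$ with probability at most $8k^2/(8k)^2=1/8$. It remains to note that $k\ln(8k)+8k<T$.
\end{proof}

Let $A$ be a $k\times d$ matrix of independent standard Cauchy variables, and define
\[
f(x)=\frac{\pi}{2T}\,Ax .
\]
The Cauchy distribution is $1$-stable, which means that each coordinate of $Ax$ is distributed as $\norm{x}X_1$. The rows of $A$ are independent, so $\norm{f(x)}$ is distributed as $\norm{x}\,S/T$.

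\begin{corollary}\label{cor:f}
Let $\eps>0$, let $m\ge1$ be an integer, and let $k\ge(\ex^{12}m)^{1+1/\eps}$. Then \eqref{eq:key} holds, and $\prob[\norm{f(x)}>\norm{x}]\le1/4$ for every $x\in\rd$.
\end{corollary}

\begin{proof}
The hypothesis says that $\eps\ln k\ge(1+\eps)(\ln m+12)$, which implies $T\le(1+\eps)\,k\ln\frac{k}{\ex m}$. Thus $\EE[(T/S)^m]\le(1+\eps)^m$ by Lemma~\ref{lemma:moment}, and \eqref{eq:key} is Markov's inequality for $(T/S)^m$. The second claim is Lemma~\ref{lemma:upper}.
\end{proof}

\section{Dimension reduction via nets}\label{Snets}

The embedding moves each data point by a map $g$ and then applies $f$, while queries go through $f$ alone. The next lemma shows that any $g$ will do if it moves points little and its image grows polynomially.

\begin{lemma}\label{lemma:project}
Let $\eps\in(0,1/2)$ and $\kappa\ge8$. Let $g:P\to\rd$ be a fixed map, or a random map independent of $A$, such that
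\begin{enumerate}
\item[(i)] $\norm{g(p)-p}\le\eps$ for all $p\in P$;
\item[(ii)] $\EE\big|g(P)\cap B_1(q,R)\big|\le(\kappa R)^\Delta$ for all $q\in\rd$ and $R\ge1$.
\end{enumerate}
Set $m=\lceil4\Delta\eps^{-1}\ln(5\kappa)\rceil$ and $k=\lceil(\ex^{12}m)^{1+1/\eps}\rceil$. Then $h=f\circ g$ and $f$ preserve near neighbors in $P$ with probability $7/10$.
\end{lemma}

\begin{proof}
Fix $q$ and $p^*$ as in Definition~\ref{def:nn}. By (i), $\norm{g(p^*)-q}\le1+\eps$. Since $f$ is linear, Corollary~\ref{cor:f} shows that \eqref{eq:near} fails with probability at most $1/4$.

Let $r=1+8\eps$ and $\theta=(1+\eps)(1+3\eps)$. If \eqref{eq:far} fails, then by (i) some $s\in g(P)$ has $\norm{s-q}>r$ and $\norm{f(s-q)}\le1+3\eps$. Given $g$, this happens for a particular $s$ with probability at most $(\theta/\norm{s-q})^m$, by \eqref{eq:key}. We sum over $s$, using $u^{-m}=\int_u^\infty mR^{-m-1}\,\dd R$ and (ii):
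\begin{align*}
\prob[\text{\eqref{eq:far} fails}]
&\le\theta^m\,\EE\sum_{s\in g(P):\ \norm{s-q}>r}\norm{s-q}^{-m}\\
&\le\theta^m\int_r^\infty mR^{-m-1}(\kappa R)^\Delta\,\dd R
\ =\ \frac{m}{m-\Delta}\,(\kappa r)^\Delta\Big(\frac\theta r\Big)^m .
\end{align*}
Here $m\ge2\Delta$ and $r\le5$. Also $r-\theta=\eps(4-3\eps)\ge5\eps/2$, so $\theta/r\le1-\eps/2$. The bound is therefore at most
\[
2(5\kappa)^\Delta\ex^{-\eps m/2}\le2(5\kappa)^{-\Delta}\le1/20 .
\]
Both guarantees hold with probability at least $1-1/4-1/20=7/10$.
\end{proof}

\begin{theorem}\label{theorem:main}
Let $P\subset\ell_1^d$ have $n$ points, and let $\eps\in(0,1/2)$ and $c\ge1$. There are a random linear map $f:\ell_1^d\to\ell_1^k$ and a random map $h=f\circ g$, with
\[
k\le\big(C\eps^{-1}\log\lambda_P\cdot\log(c/\eps)\big)^{1+1/\eps}
\]
for an absolute constant $C$, that preserve near neighbors in $P$ with probability $1/2$. Embedding a query takes time $O(dk)$. Embedding $P$ takes time $O(dn^{1+1/c}\log^3n+dkn)$, which is $\tilde O(dn^{1+1/c})$ for each fixed $\eps$.
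\end{theorem}

\begin{proof}
Compute $\net$ and $g$ by Theorem~\ref{theorem:net} with $w=\eps$, and let $g$ be the identity outside $P$. The computation succeeds with probability at least $1-4n^{-6}\ge15/16$. Fix a successful outcome and put $\rho=\eps/(16c)$. Then (i) holds. A ball of radius $\rho/2$ contains at most one point of $\net$, so Lemma~\ref{lemma:cover} gives (ii) with $\kappa=8/\rho=128c/\eps$.

Apply Lemma~\ref{lemma:project}. The overall probability of success is at least $\frac{15}{16}\cdot\frac7{10}>\frac12$, and $m=O(\eps^{-1}\Delta\log(c/\eps))$ gives the bound on $k$.

Each evaluation of $f$ takes time $O(dk)$, as in \cite{EMP19}, and the running times follow. For the last assertion we may assume $c\le\log n$, since lowering $c$ to $\log n$ does not increase $k$ and leaves $n^{1/c}\le2$. As $\Delta\le\log n$, the dimension $k$ is then polylogarithmic in $n$ for fixed $\eps$.
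\end{proof}

\section{Dimension reduction via a single random grid}\label{Sgrids}

Condition (ii) is only required in expectation, so Lemma~\ref{lemma:project} also applies to the second construction of \cite{EMP19}. Let $g'(x)$ be the lowest corner of the cell containing $x$ in a random grid of side $w=\eps/d$. This map does not depend on $P$.

\begin{theorem}\label{theorem:grid}
Let $P\subset\ell_1^d$ have $n$ points, and let $\eps\in(0,1/2)$. For some
\[
k\le\big(C\eps^{-1}\log\lambda_P\cdot\log(d/\eps)\big)^{1+1/\eps},
\]
with $C$ an absolute constant, the maps $h'=f\circ g'$ and $f$ preserve near neighbors in $P$ with probability $7/10$. Each can be evaluated in time $O(dk)$.
\end{theorem}

\begin{proof}
Cells have diameter $\eps$, which gives (i). For $R\ge1$, every $p\in P$ with $g'(p)\in B_1(q,R)$ lies in $P\cap B_1(q,2R)$. By Lemma~\ref{lemma:cover} with $\rho=w/d$, this set is covered by at most $(16d^2R/\eps)^\Delta$ cubes of side $\rho$. As in \cite{EMP19}, independence of the $d$ shifts shows that each cube meets $(1+\rho/w)^d=(1+1/d)^d<3$ cells in expectation. Hence (ii) holds with $\kappa=48d^2/\eps$, and Lemma~\ref{lemma:project} applies.
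\end{proof}

\section{Conclusion}

Both embeddings of \cite{EMP19} rest on one comparison. The number of representatives within distance $R$ of the query grows like $R^\Delta$, while the probability that a representative at distance $R$ is mapped near the query decays like $R^{-m}$. Lemma~\ref{lemma:moment} supplies this decay from just beyond the search radius, so no range of distances needs separate treatment.

The dependence of $k$ on $1/\eps$ is still exponential. In our proof it comes from the requirement that $\ln k$ and $\ln(k/m)$ agree up to a factor $1+\eps$.

\end{document}
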